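\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dee}{\partial}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Flags}{\mathcal{F}}
\newcommand{\limset}{\Lambda_\Omega(\Gamma)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\conv}{conv}

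\title[Volume expansion and convex cocompactness]{Volume expansion and
convex cocompactness in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the convex cocompact subgroups of $\PGL(d,\R)$, in the
sense of Danciger-Gu\'eritaud-Kassel, by their dynamics on projective
space, without reference to a convex set. The main condition is that
any two limit points on a common limit hyperplane are expanded in
volume by a common element of the group. This strengthens a theorem of
Weisman, which starts from an invariant convex domain and a
boundary-convex limit set and requires uniform expansion in several
Grassmannians. We assume neither hyperbolicity nor irreducibility. We
also characterize naive convex cocompactness, and show that pairs of
points cannot be replaced by single points.
\end{abstract}

\maketitle
\tableofcontents

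\section{Introduction}

A Kleinian group is convex cocompact exactly when it acts on its limit
set in an expanding way \cite{Sul85}. In higher rank, the two sides of
this equivalence have led to two classes of groups. Expansion leads to
the Anosov subgroups of Labourie and Guichard-Wienhard
\cite{Lab06,GW12,KLP17}, which are always word-hyperbolic. Convexity
leads to the following class, introduced by
Danciger-Gu\'eritaud-Kassel, which also contains non-hyperbolic groups.

Throughout the paper, $V=\R^d$ with $d\ge2$, and $\Gamma$ is an
infinite discrete subgroup of $\PGL(V)$. A \emph{properly convex
domain} is a nonempty open subset of $\P(V)$ which is convex and
bounded in some affine chart.

\begin{defn}[\cite{DGK}]
Suppose $\Gamma$ preserves a properly convex domain $\Omega$. The
\emph{full orbital limit set} $\limset\subset\dee\Omega$ consists of
the accumulation points of all the orbits in $\Omega$.
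\begin{itemize}
\item The action on $\Omega$ is \emph{convex cocompact} if the convex
  hull of $\limset$ in $\Omega$ is nonempty and has compact quotient.
\item It is \emph{naively convex cocompact} if some nonempty invariant
  closed convex subset of $\Omega$ has compact quotient.
\end{itemize}
The group $\Gamma$ is \emph{(naively) convex cocompact in $\P(V)$} if
it has such an action on some $\Omega$.
\end{defn}

For hyperbolic groups the two classes are closely related. A hyperbolic
group preserving a properly convex domain is convex cocompact in
$\P(V)$ if and only if it is $P_1$-Anosov \cite[Theorem 1.15]{DGK}; see
also \cite{Zim21}. Danciger-Gu\'eritaud-Kassel asked for a dynamical
characterization in the non-hyperbolic case, and Weisman gave the
following one.

\begin{thm}[{\cite[Theorem 1.5]{Wei}}]\label{thm:weisman}
A discrete group $\Gamma\subset\Aut(\Omega)$ acts convex cocompactly on
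$\Omega$ if and only if some closed invariant set
$\Lambda\subset\dee\Omega$ has all of the following properties.
\begin{enumerate}[label=(\roman*)]
\item The convex hull of $\Lambda$ meets $\Omega$.
\item $\Lambda$ is \emph{boundary-convex}: its intersection with each
  supporting hyperplane of $\Omega$ is convex.
\item $\Lambda$ is a union of faces of $\dee\Omega$.
\item $\Gamma$ is \emph{uniformly expanding at the faces of $\Lambda$}:
  there is $\lambda>1$ such that, for each face $F$ meeting $\Lambda$,
  some element of $\Gamma$ is $\lambda$-expanding near the span of $F$
  in the appropriate Grassmannian (for fixed Riemannian metrics).
\end{enumerate}
\end{thm}

This differs from the hyperbolic case in two ways. First, the expansion
takes place in several Grassmannians, along sets which need not be
compact. Second, the theorem tests a given domain, and (i)--(iii) are
convexity assumptions on that domain. The Anosov property, by contrast,
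is a property of the group. In this paper we remove both differences.

\subsection{Convex cocompactness and volume expansion}

We represent elements of $\PGL(V)$ by matrices of determinant $\pm1$.
The Jacobian of $\gamma$ at $x=[v]\in\P(V)$, for the round metric, is
then
\[
  J_\gamma(x)=\left(\frac{|v|}{|\gamma v|}\right)^{d}.
\]

\begin{defn}
The group $\Gamma$ \emph{expands volume at $x$} if $J_\gamma(x)>1$ for
some $\gamma\in\Gamma$. It \emph{expands volume simultaneously at $x$
and $y$} if some $\gamma\in\Gamma$ satisfies both $J_\gamma(x)>1$ and
$J_\gamma(y)>1$. We allow $x=y$.
\end{defn}

Our first result keeps the domain fixed. Let $\Flags$ be the manifold
of flags $(x,H)$, where $H$ is a projective hyperplane and $x\in H$.

\begin{thm}\label{thm:fixed}
Suppose $\Gamma$ preserves a properly convex domain $\Omega$. Let
$\Lambda$ be the closure of $\limset$, and let $\Sigma$ be the union of
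the (possibly trivial) segments in $\dee\Omega$ with both endpoints in
$\Lambda$. The following are equivalent:
\begin{enumerate}
\item\label{it:cc} $\Gamma$ acts convex cocompactly on $\Omega$.
\item\label{it:pairs} $\Gamma$ expands volume simultaneously at any
  $x,y\in\Lambda$ with $[x,y]\subset\dee\Omega$.
\item\label{it:flags} For each $x\in\Sigma$ and each hyperplane $H$
  supporting $\Omega$ at $x$, some element of $\Gamma$ has Jacobian
  greater than $1$ at $(x,H)\in\Flags$.
\item\label{it:faces} $\Gamma$ is uniformly expanding at the faces of
  $\Sigma$.
\end{enumerate}
\end{thm}

None of the assumptions (i)--(iii) appears here. A closed invariant set
satisfying them contains $\limset$ by \cite[Lemma 3.5]{Wei}, and so
contains $\Sigma$. Thus Theorem~\ref{thm:weisman} is recovered from
(\ref{it:cc})$\iff$(\ref{it:faces}). Conditions (\ref{it:pairs}) and
(\ref{it:flags}) each involve a single flag manifold and ask for no
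uniformity. They do not depend on the choice of volume form
(Lemma~\ref{lem:iterate}); compare \cite[Remark 3.2]{Wei}.

When an invariant convex set is already given, single points are
enough. We write $\dee_iC=\overline C\cap\dee\Omega$.

\begin{cor}\label{cor:divides}
Suppose $\Gamma$ preserves a properly convex domain $\Omega$ and a
nonempty closed convex set $C\subset\Omega$. Then $\Gamma$ acts
cocompactly on $C$ if and only if it expands volume at every point of
$\dee_iC$. In particular, $\Gamma$ divides $\Omega$ if and only if it
expands volume at every point of $\dee\Omega$.
\end{cor}

\subsection{Removing the domain}

Our main theorem does not mention a convex set.

\begin{defn}
Let $\dee\Gamma\subset\End(V)$ be the set of limits of sequences
$\pm\gamma_n/\|\gamma_n\|$ with $\gamma_n\in\Gamma$ pairwise distinct.
A \emph{limit hyperplane} is a hyperplane $\P(\ker T)$, where
$T\in\dee\Gamma$ has rank one.

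For an invariant open set $U\subset\P(V)$, let $\Lambda_U$ be the
closure of the set of all limits $\lim\gamma_nz$, with $z\in U$ and
$\gamma_n\in\Gamma$ pairwise distinct.
\end{defn}

\begin{thm}\label{thm:main}
An infinite discrete subgroup $\Gamma\subset\PGL(V)$ is convex
cocompact in $\P(V)$ if and only if the complement of the union of its
limit hyperplanes has an invariant connected component $U$ such that:
\begin{enumerate}[label=(\alph*)]
\item\label{it:nondeg} each point of $\Lambda_U$ lies outside some
  limit hyperplane, and
\item\label{it:common} $\Gamma$ expands volume simultaneously at any
  two points of $\Lambda_U$ which lie on a common limit hyperplane.
\end{enumerate}
If $\Gamma$ acts convex cocompactly on $\Omega$, then $U$ can be taken
to be the component containing $\Omega$, and $\Lambda_U=\limset$.
\end{thm}

Condition \ref{it:nondeg} is automatic if $\Gamma$ is irreducible and
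has a limit hyperplane, since the intersection of all limit hyperplanes
is an invariant subspace.

Theorem~\ref{thm:main} is the analogue, for arbitrary groups, of
\cite[Theorem 1.4]{DGK}. That result characterizes hyperbolic convex
cocompact groups by the $P_1$-Anosov property and the existence of an
invariant component. For a $P_1$-Anosov group, $\Lambda_U$ is the usual
limit set, and each limit hyperplane meets it in one point. So
\ref{it:common} reduces to expansion at single points.

\begin{remark}
Convex cocompactness is open under deformation
\cite[Theorem 1.16]{DGK}, so the condition in Theorem~\ref{thm:main} is
open too. We do not give an independent proof of this.
\end{remark}

\subsection{Naive convex cocompactness}

One can also drop the invariant component. The resulting condition
makes sense for every discrete group.

\begin{defn}
The group $\Gamma$ is \emph{pairwise contracting} if, whenever
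$T,T_1,T_2\in\dee\Gamma$ satisfy $TT_1=TT_2=0$, we have
\[
  \inf_{\gamma\in\Gamma}\big(\|\gamma T_1\|+\|\gamma T_2\|\big)=0.
\]
\end{defn}

\begin{thm}\label{thm:naive}
Let $\Gamma\subset\PGL(V)$ be infinite and discrete.
\begin{enumerate}
\item $\Gamma$ is naively convex cocompact in $\P(V)$ if and only if it
  preserves some properly convex domain and is pairwise contracting.
\item $\Gamma$ is pairwise contracting if and only if its image in
  $\PGL(\Sym^2V)$ is naively convex cocompact in $\P(\Sym^2V)$.
\item $\Gamma$ is $P_1$-Anosov if and only if it is pairwise
  contracting and every element of $\dee\Gamma$ has rank one.
\end{enumerate}
\end{thm}

Naive convex cocompactness is strictly weaker than convex cocompactness,
even for strongly irreducible groups \cite{DGK2}.

\subsection{Sharpness}

It is natural to hope that single points would suffice in these
theorems, or that boundary-convexity could simply be deleted from
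Theorem~\ref{thm:weisman}. Both hopes fail, even if one is allowed to
change the domain.

\begin{thm}\label{thm:sharp}
There is a strongly irreducible discrete group
$\Gamma\subset\PGL(9,\R)$, preserving a properly convex domain
$\Omega$, with the following properties.
\begin{enumerate}
\item The set $\limset$ is closed and satisfies (i), (iii) and (iv) of
  Theorem~\ref{thm:weisman}.
\item $\Gamma$ expands volume at every point of $\limset$, and
  $\limset=\Lambda_U$ for the component $U$ containing $\Omega$.
\item $\Gamma$ is not even naively convex cocompact in $\P(\R^9)$.
\end{enumerate}
\end{thm}

Example~\ref{ex:cyclic} shows that the closure in
Theorem~\ref{thm:fixed} and condition \ref{it:nondeg} in
Theorem~\ref{thm:main} are also needed.

\begin{remark}
Danciger-Gu\'eritaud-Kassel give a criterion in terms of conical limit
points, recalled in \cite{BZ}. It uses the Hilbert metric of a given
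domain. Dynamical work since \cite{Wei} has treated relatively
hyperbolic convex cocompact groups \cite{IZ25,Wei2}, Morse directions
\cite{IW}, and transverse groups \cite{WYZ}. As far as we know,
Theorem~\ref{thm:weisman} has remained the only expansion criterion
which covers all convex cocompact groups.
\end{remark}

\subsection{Outline of the paper}

Section~\ref{sec:background} contains background.
Sections~\ref{sec:exp_cc} and \ref{sec:cc_exp} prove the two directions
of Theorem~\ref{thm:fixed}. In the first, a Dirichlet domain argument
gives cocompactness on a union of segments, and we pass from segments to
the convex hull. In the second, we follow a ray to the boundary and take
a limit in $\End(V)$. This avoids the relative Benz\'ecri theorem used
in \cite{Wei}. Sections~\ref{sec:main}, \ref{sec:naive} and
\ref{sec:examples} prove Theorems~\ref{thm:main}, \ref{thm:naive} and
\ref{thm:sharp}.

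\section{Background on properly convex domains}\label{sec:background}

\subsection{Cones and faces}

A compact properly convex set $K\subset\P(V)$ is the projectivization
of a closed convex cone $\tilde K$ which is \emph{sharp}, meaning that
$\tilde K\cap-\tilde K=\{0\}$. If $\Gamma$ preserves $K$, we choose the
signs of its matrices so that they preserve $\tilde K$. Fix a linear
form $\ell$ with $\ell(v)\ge|v|$ on $\tilde K$, and let $A=|\ell|\ge1$.
Applying $\ell$ gives
\begin{align}
  |u|&\le A|u+v| &&\text{if } u,v\in\tilde K,\label{eq:sum}\\
  |w|&\le A|v| &&\text{if } v\pm w\in\tilde K.\label{eq:interval}
\end{align}

For a properly convex domain $\Omega$, we let $P$ be such a cone over
$\overline\Omega$. Its dual $P^*\subset V^*$, the cone of forms
nonnegative on $P$, is also sharp. The action on $V^*$ is
$\gamma\alpha=\alpha\circ\gamma^{-1}$. We write $u\le v$ if $v-u\in P$.
The \emph{Hilbert metric} is given, for $u,v\in\interior P$, by
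\[
  d_\Omega([u],[v])=\tfrac12\log\min\{M/m: m,M>0,\ mu\le v\le Mu\}.
\]
It is proper and invariant, so discrete subgroups of $\Aut(\Omega)$ act
properly on $\Omega$.

For $v\in P$ with $[v]\in\dee\Omega$, set
\[
  E(v)=\{w\in V: v\pm\eps w\in P\text{ for some }\eps>0\}.
\]
This subspace is the span of the (open) face of $\dee\Omega$ at $[v]$,
and the face is a neighborhood of $[v]$ in $\P(E(v))$. Any
$\alpha\in P^*$ with $\alpha(v)=0$ vanishes on $E(v)$.

We use the following standard description of convex cocompactness.

\begin{lem}[{\cite[Section 4]{DGK}; see \cite[Lemmas 2.9, 3.5]{Wei}}]
\label{lem:dgk}
The group $\Gamma\subset\Aut(\Omega)$ acts convex cocompactly on
$\Omega$ if and only if it acts cocompactly on a nonempty invariant
closed convex set $C\subset\Omega$ with $\limset\subset\overline C$. In
this case $\limset=\dee_iC$, and this set is a union of faces of
$\dee\Omega$.
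\end{lem}

\subsection{Limits in $\End(V)$}

The sets $\dee\Gamma$ and $\dee\Gamma\cup\{\pm\gamma/\|\gamma\|:
\gamma\in\Gamma\}$ are compact. If $T\in\dee\Gamma$ and
$\gamma\in\Gamma$, then $\gamma T$ and $T\gamma$ are multiples of
elements of $\dee\Gamma$. When $\Gamma$ preserves a closed convex cone,
we choose the sign of $T$ so that $T$ maps the cone into itself.

We say that $[v]$ is \emph{killed} if $Tv=0$ for some $T\in\dee\Gamma$.
If $[v]$ is not killed, compactness gives $c>0$ such that
\begin{equation}\label{eq:notkilled}
  |\gamma v|\ge c\|\gamma\|\quad\text{and}\quad|Tv|\ge c\|T\|
  \qquad\text{for all }\gamma\in\Gamma,\ T\in\dee\Gamma.
\end{equation}
The next lemma is well known; compare \cite[Proposition 5.6]{IZ21}.

\begin{lem}\label{lem:interior}
For each compact set $D\subset\interior P$ there is $c>0$ such that
$|Bv|\ge c\|B\|$ whenever $v\in D$ and $B\in\End(V)$ satisfies
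$BP\subset P$. In particular, if $\Gamma$ preserves $\Omega$, then no
point of $\Omega$ is killed, and
\[
  \limset=\{[Tv]:T\in\dee\Gamma,\ v\in\interior P\}.
\]
\end{lem}
\begin{proof}
Choose $r>0$ so that $v\pm rw\in P$ for all $v\in D$ and all unit
vectors $w$. Then $Bv\pm rBw\in P$, so $r|Bw|\le A|Bv|$ by
\eqref{eq:interval}.
\end{proof}

Conversely, points which are not killed can be thickened to a domain.

\begin{lem}\label{lem:thicken}
Let $K$ be an invariant compact properly convex set, and suppose that
the set $K'$ of points of $K$ which are not killed is nonempty. Then
there is an invariant properly convex domain $\Omega$ with
$K\subset\overline\Omega$ and $K\cap\Omega=K'$.
\end{lem}
\begin{proof}
For $x\in\tilde K$ with $[x]\in K'$, let
$N_x(w)=\sup_\gamma|\gamma w|/|\gamma x|$. This is finite by
\eqref{eq:notkilled}, so it is a norm on $V$, and
$N_{\gamma x}(\gamma w)=N_x(w)$. Let $W$ be the set of all vectors
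$x+w$ with $x$ as above and $N_x(w)<1/(2A)$. Then $W$ is open, and
invariant under $\Gamma$ and positive scalars.

For $b=x+w\in W$ we have $|w|\le|x|/(2A)$, so
$\ell(b)\ge|x|/2\ge|b|/3$. The inequality $\ell(b)\ge|b|/3$ passes to
sums. So the finite sums of elements of $W$ form an invariant open
convex cone with sharp closure. Let $\Omega$ be its projectivization.

Clearly $K'\subset\Omega$, and Lemma~\ref{lem:interior} then gives
$K\cap\Omega=K'$. If $v\in\tilde K$ and $x$ is as above, then
$[v+\eps x]$ is not killed, by \eqref{eq:sum}. Hence
$K\subset\overline\Omega$.
\end{proof}

\subsection{Expansion}

A vector $v$ is \emph{null} if $\inf_\gamma|\gamma v|=0$. Two vectors
$u,v$ are \emph{simultaneously null} if
$\inf_\gamma(|\gamma u|+|\gamma v|)=0$. If $u,v$ lie in an invariant
sharp cone, \eqref{eq:sum} shows that they are simultaneously null
exactly when $u+v$ is null. In rank one, null vectors over the boundary
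correspond to horospherical limit points.

We write flags in $\Flags$ as $([v],[\alpha])$ with $\alpha(v)=0$. For
the orthogonally invariant volume, the Jacobian of $\gamma$ at this flag
is
\[
  \left(\frac{|v|\,|\alpha|}{|\gamma v|\,|\gamma\alpha|}\right)^{d-1}.
\]
Indeed, it suffices to check this at $([e_1],[e_d^*])$ for an upper
triangular matrix with diagonal entries $a_i$. The Jacobian is then
$\prod_{j>1}|a_j/a_1|\cdot\prod_{1<j<d}|a_d/a_j|=|a_d/a_1|^{d-1}$.

\begin{lem}\label{lem:iterate}
\leavevmode
\begin{enumerate}
\item Let $Z\subset\P(V)\times\P(V)$ be compact and invariant. Then
  $\Gamma$ expands volume simultaneously at every pair in $Z$ if and
  only if $u,v$ are simultaneously null for all $([u],[v])\in Z$.
\item Let $Z\subset\Flags$ be compact and invariant. Then each flag in
  $Z$ has an element of $\Gamma$ with Jacobian greater than $1$ there if
  and only if $\inf_\gamma|\gamma v||\gamma\alpha|=0$ for all
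  $([v],[\alpha])\in Z$.
\end{enumerate}
Both statements hold for any continuous volume density.
\end{lem}
\begin{proof}
Assume the expansion condition. By compactness there is $\lambda>1$ such
that each point of $Z$ has an element whose Jacobians there exceed
$\lambda$. Since $Z$ is invariant, we can compose such elements and make
the Jacobians arbitrarily large. This last property does not depend on
the density. By the formulas for the Jacobians, it is equivalent to the
stated condition on norms.
\end{proof}

For a subspace $E\subset V$ with annihilator $E^\perp\subset V^*$, let
\[
  \kappa_\gamma(E)=\|\gamma|_E\|\cdot\|\gamma|_{E^\perp}\|.
\]
The tangent space to the Grassmannian at $E$ is $\Hom(E,V/E)$, and the
derivative of $\gamma$ is $\phi\mapsto\gamma\phi\gamma^{-1}$. Its
smallest singular value is $1/\kappa_\gamma(E)$. Composing expanding
elements as above, we see that $\Gamma$ is uniformly expanding at the
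faces of an invariant set $X\subset\dee\Omega$ if and only if
\begin{equation}\label{eq:kappa}
  \inf_{\gamma\in\Gamma}\kappa_\gamma(E(v))=0
  \quad\text{for all }v\in P\text{ with }[v]\in X.
\end{equation}

\section{Expansion implies convex cocompactness}\label{sec:exp_cc}

In this section $\Gamma$ preserves a properly convex domain $\Omega$. We
show that each of (\ref{it:pairs}), (\ref{it:flags}) and
(\ref{it:faces}) in Theorem~\ref{thm:fixed} implies (\ref{it:cc}).

\subsection{Dirichlet domains}

The first step needs no convexity of the invariant set. Case (i) is a
linear version of the classical fact that a Dirichlet domain does not
accumulate at horospherical limit points. Case (ii) adapts Sullivan's
argument, as in \cite{KLP18} and \cite[Proposition 3.4]{Wei}.

\begin{prop}\label{prop:dirichlet}
Let $X\subset\overline\Omega$ be compact and invariant. Assume one of
the following.
\begin{enumerate}[label=(\roman*)]
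\item Every $v$ with $[v]\in X\cap\dee\Omega$ is null.
\item We have $\inf_\gamma|\gamma v||\gamma\alpha|=0$ whenever
  $[v]\in X\cap\dee\Omega$, $\alpha\in P^*$ and $\alpha(v)=0$.
\end{enumerate}
Then $\Gamma$ acts cocompactly on $X\cap\Omega$.
\end{prop}
\begin{proof}
Assume (i), and consider the compact set
\[
  D=\{[x]\in X:|\gamma x|\ge|x|\text{ for all }\gamma\in\Gamma\}.
\]
No vector over $D$ is null, so $D\subset\Omega$. For $[x]\in\Omega$, the
function $\gamma\mapsto|\gamma x|$ is proper by
Lemma~\ref{lem:interior}, so it attains its minimum. Hence $D$ meets
every orbit in $X\cap\Omega$.

Now assume (ii). For nonzero $x\in P$, let
\[
  \delta(x)=\min_{\alpha\in P^*-\{0\}}\frac{\alpha(x)}{|\alpha||x|}.
\]
This defines a continuous function on $\overline\Omega$ which vanishes
exactly on $\dee\Omega$. By properness, it attains a maximum on each
orbit in $\Omega$. It suffices to show that the maximizing points in
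$X\cap\Omega$ stay away from $\dee\Omega$. Suppose instead that unit
vectors $x_n\in P$, representing such points, converge to $v$ with
$[v]\in\dee\Omega$.

Let $N=\{\alpha\in P^*:\alpha(v)=0\}$, and pick $\alpha_0$ in the
relative interior of $N$. There is $M>0$ such that $M\alpha_0-\alpha\in
N$ for all unit $\alpha\in N$. By \eqref{eq:sum} for the cone $P^*$,
there is then $M'$ with $|\gamma\alpha|\le M'|\gamma\alpha_0|$ for all
such $\alpha$ and all $\gamma$. Applying (ii) to $\alpha_0$, we find one
element $\gamma$ with
\[
  |\gamma v||\gamma\alpha|<\tfrac12\quad\text{for every unit }\alpha\in N.
\]
Choose unit forms $\alpha_n\in P^*$ with
\[
  \delta(\gamma x_n)=\frac{\alpha_n(x_n)}{|\gamma\alpha_n||\gamma x_n|}.
\]
Since $\delta(\gamma x_n)\le\delta(x_n)\to0$, we have
$\alpha_n(x_n)\to0$. So a subsequence of $\alpha_n$ converges to a unit
form in $N$. Far along this subsequence,
$\delta(\gamma x_n)>2\alpha_n(x_n)\ge2\delta(x_n)$. This contradicts the
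choice of $x_n$.
\end{proof}

\subsection{From segments to convex hulls}

For a compact set $Y\subset\overline\Omega$, let $S(Y)$ be the union of
the segments in $\overline\Omega$ with both endpoints in $Y$, and let
$\conv(Y)$ be the convex hull of $Y$ in $\overline\Omega$. Both sets are
compact. The next proposition is the reason that pairs of points
suffice.

\begin{prop}\label{prop:segments}
Let $Y\subset\overline\Omega$ be compact and invariant, with
$Y\cap\Omega\ne\emptyset$. If $\Gamma$ acts cocompactly on
$S(Y)\cap\Omega$, then it acts cocompactly on $\conv(Y)\cap\Omega$.
\end{prop}
\begin{proof}
Fix $o\in\interior P$ with $[o]\in Y$. Choose $R$ so that every point of
$S(Y)\cap\Omega$ is within Hilbert distance $R$ of the orbit
$\Gamma[o]$.

Suppose $x\in\interior P$ and $d_\Omega([x],\gamma[o])\le r$. Then some
positive multiple $u$ of $\gamma o$ satisfies $u\le x\le e^{2r}u$. For
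any $y\in P$ with $[y]\in Y$, we get
\[
  u+y\le x+y\le e^{2r}(u+y).
\]
So $[x+y]$ is within $r$ of the point $[u+y]\in S(Y)\cap\Omega$, and
hence within $r+R$ of $\Gamma[o]$.

By Carath\'eodory's theorem, any $z\in\conv(Y)\cap\Omega$ has the form
$[y_1+\dots+y_k]$ with $k\le d$, $y_j\in P$ and $[y_j]\in Y$. By
induction, $[\eps o+y_1+\dots+y_k]$ is within $dR$ of $\Gamma[o]$ for
every $\eps>0$. Letting $\eps\to0$, the same holds for $z$. Since
$\conv(Y)\cap\Omega$ is closed in $\Omega$ and $d_\Omega$ is proper, the
action on it is cocompact.
\end{proof}

\begin{proof}[Proof that (\ref{it:pairs}), (\ref{it:flags}) and
(\ref{it:faces}) each imply (\ref{it:cc}) in Theorem~\ref{thm:fixed}]
If $\alpha\in P^*$ vanishes at $v\in P-\{0\}$, then $v\in E(v)$ and
$\alpha\in E(v)^\perp$. So
$|\gamma v||\gamma\alpha|\le\kappa_\gamma(E(v))|v||\alpha|$, and
\eqref{eq:kappa} shows that (\ref{it:faces}) implies (\ref{it:flags}).

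Fix $[o]\in\Omega$ and let $Y=\Lambda\cup\Gamma[o]$. This set is compact
and invariant, and $S(Y)\cap\dee\Omega=\Sigma$. The pairs in
(\ref{it:pairs}) and the flags in (\ref{it:flags}) form compact
invariant sets. By Lemma~\ref{lem:iterate}, these conditions give
hypotheses (i) and (ii), respectively, of
Proposition~\ref{prop:dirichlet} for $X=S(Y)$. In either case,
Proposition~\ref{prop:segments} shows that $\Gamma$ acts cocompactly on
$C=\conv(Y)\cap\Omega$. Since $\overline C=\conv(Y)$ contains $\limset$,
Lemma~\ref{lem:dgk} applies.
\end{proof}

\section{Cocompactness implies expansion}\label{sec:cc_exp}

The remaining implications come from one proposition. The identity
$\im T=E$ in it is essentially \cite[Proposition 5.7]{IZ21}, and part
(3) gives a short proof of \cite[Proposition 5.1]{Wei}.

\begin{prop}\label{prop:ray}
Suppose $\Gamma\subset\Aut(\Omega)$ acts cocompactly on a nonempty
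closed convex set $C\subset\Omega$. Let $v\in P$ with $[v]\in\dee_iC$,
and let $E=E(v)$. Then $v$ is null, and
\begin{equation}\label{eq:intrinsic}
  E=\Big\{w\in V:\sup_{\gamma\in\Gamma}|\gamma w|/|\gamma v|<\infty\Big\}.
\end{equation}
Moreover, there are $\gamma_n\in\Gamma$, positive numbers $t_n\to0$, and
a positive multiple $T$ of an element of $\dee\Gamma$, such that:
\begin{enumerate}
\item $t_n\gamma_n^{-1}\to T$ and $\im T=E$;
\item $\gamma_nv/t_n$ converges to a vector $v'$ with $Tv'=v$;
\item $\|\gamma_n|_E\|=O(t_n)$ and $\|\gamma_n|_{E^\perp}\|=o(1/t_n)$,
  so that $\kappa_{\gamma_n}(E)\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
We pass to subsequences freely. Fix $o\in P$ with $[o]\in C$, and let
$x_n=v+o/n$. Then $[x_n]\in C$. By cocompactness we can write
$\gamma_nx_n=t_ny_n$, where $t_n>0$ and the $y_n$ are unit vectors
converging to some $y\in\interior P$. Since $[x_n]$ tends to
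$\dee\Omega$, we may take the $\gamma_n$ pairwise distinct.

We have $x_n=t_n\gamma_n^{-1}y_n$, so Lemma~\ref{lem:interior} gives
\[
  c\,t_n\|\gamma_n^{-1}\|\le|x_n|\le t_n\|\gamma_n^{-1}\|.
\]
Thus $t_n\to0$, and $t_n\gamma_n^{-1}$ converges to a positive multiple
$T$ of an element of $\dee\Gamma$. It satisfies $TP\subset P$ and
$Ty=v$.

Let $E'$ be the right-hand side of \eqref{eq:intrinsic}. We show that
$\im T\subset E\subset E'\subset\im T$. For any $w\in V$ and small
$\eps>0$ we have $y\pm\eps w\in P$, so $v\pm\eps Tw\in P$. This is the
first inclusion. The second follows from \eqref{eq:interval}, applied to
$\gamma v\pm\eps\gamma w$. For the third, \eqref{eq:sum} gives
\[
  |\gamma_nv|\le A|\gamma_nx_n|=At_n.
\]
So if $w\in E'$, the sequence $\gamma_nw/t_n$ is bounded, and any of its
limit points $w'$ satisfies $Tw'=w$.

This proves \eqref{eq:intrinsic}, (1), (2) and the first estimate in
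(3), and shows that $v$ is null. Finally, if $\alpha\in E^\perp$, then
$t_n\gamma_n\alpha=\alpha\circ(t_n\gamma_n^{-1})$ tends to
$\alpha\circ T=0$. This is the second estimate in (3).
\end{proof}

\begin{proof}[Proof that (\ref{it:cc}) implies (\ref{it:pairs}) and
(\ref{it:faces}) in Theorem~\ref{thm:fixed}]
Take $C$ as in Lemma~\ref{lem:dgk}, so that $\Lambda=\Sigma=\dee_iC$.
Condition (\ref{it:faces}) follows from Proposition~\ref{prop:ray}(3)
and \eqref{eq:kappa}. If $u,v\in P$ represent points of $\Lambda$ joined
by a segment in $\dee\Omega$, then $[u+v]\in\dee_iC$. So $u+v$ is null,
and $u,v$ are simultaneously null. This gives (\ref{it:pairs}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:divides}]
If the action on $C$ is cocompact, apply Proposition~\ref{prop:ray}.
For the converse, apply Lemma~\ref{lem:iterate} to the diagonal of
$\dee_iC$, and then Proposition~\ref{prop:dirichlet} to $X=\overline C$.
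\end{proof}

\section{Limit hyperplanes and invariant domains}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The set $\Hyp$ of limit
hyperplanes is compact and invariant. Let $V_1$ be the intersection of
the corresponding subspaces of $V$, with $V_1=V$ if $\Hyp$ is empty.
This is an invariant subspace, and condition \ref{it:nondeg} says that
$\Lambda_U\cap\P(V_1)=\emptyset$.

Suppose that $\Hyp$ is nonempty, and that $U$ is an invariant component
of the complement of its union. Fix $o$ with $[o]\in U$. Let
$\tilde\Hyp$ be the compact set of unit forms which define limit
hyperplanes and are positive at $o$. Then $U$ is the projectivization of
the open convex cone
\[
  \tilde U=\{z\in V:\alpha(z)>0\text{ for all }\alpha\in\tilde\Hyp\}.
\]
Its closure $Q$ is defined by the inequalities $\alpha\ge0$, and
$Q\cap-Q=V_1$. We choose signs so that $\Gamma$ preserves $\tilde U$.
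Then $\Gamma$ permutes the rays through $\tilde\Hyp$.

\subsection{Constructing the domain}

\begin{proof}[Proof that \ref{it:nondeg} and \ref{it:common} imply
convex cocompactness]
The set $\Lambda_U$ is nonempty, so $\Hyp\ne\emptyset$ by
\ref{it:nondeg}, and the notation above applies.

We first check that no point of $U$ is killed. Suppose that $Tz=0$, with
$z\in\tilde U$ and $T\in\dee\Gamma$. For any $w\in V$ and small $\eps$
we have $z\pm\eps w\in Q$, so $\pm Tw\in Q$. Thus $\im T\subset V_1$.
Choose $z'\in\tilde U$ with $Tz'\ne0$. Then $[Tz']$ lies in
$\Lambda_U\cap\P(V_1)$, contradicting \ref{it:nondeg}.

Let $\alpha_0$ be the sum of finitely many forms in $\tilde\Hyp$ which
span $V_1^\perp$. It is positive on $Q-V_1$. The set
$Y=\Lambda_U\cup\Gamma[o]$ is compact and invariant, and by
\ref{it:nondeg} its points have representatives in $Q-V_1$. These
representatives generate an invariant sharp closed convex cone
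$\tilde K\subset Q$, because $Y$ is compact in the affine chart
$\alpha_0\ne0$. Let $K$ be its projectivization.

A point of $K-U$ lies on a limit hyperplane, so it is killed. Hence the
points of $K$ which are not killed are exactly those of $K\cap U$.
Lemma~\ref{lem:thicken} gives an invariant properly convex domain
$\Omega$ with $K\subset\overline\Omega$ and $K\cap\Omega=K\cap U$. The
domain $\Omega$ is connected, contains $[o]$, and misses every limit
hyperplane. So $\Omega\subset U$, and therefore
$\limset\subset\Lambda_U\subset K$.

Now consider a point of $S(Y)\cap\dee\Omega$. Write it as $[u+v]$, with
$u,v\in\tilde K$ representing (possibly equal) points of $Y$. It is not
in $U$, so $\alpha(u+v)=0$ for some $\alpha\in\tilde\Hyp$. Then
$\alpha(u)=\alpha(v)=0$. Thus $[u]$ and $[v]$ are points of $\Lambda_U$
on a common limit hyperplane. Such pairs form a compact invariant set,
so \ref{it:common} and Lemma~\ref{lem:iterate} show that $u+v$ is null.

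By Propositions~\ref{prop:dirichlet} and \ref{prop:segments}, $\Gamma$
acts cocompactly on $K\cap\Omega$. By Lemma~\ref{lem:dgk}, it acts
convex cocompactly on $\Omega$.
\end{proof}

\subsection{Recovering the limit set}

For the converse, assume that $\Gamma$ acts convex cocompactly on
$\Omega$. Let $\Lambda=\limset$ and $K=\conv(\Lambda)$. By
Lemma~\ref{lem:dgk}, $\Lambda=K\cap\dee\Omega$ is a union of faces, and
Proposition~\ref{prop:ray} applies to $C=K\cap\Omega$.

\begin{lem}\label{lem:detect}
Each point of $K$ lies outside some limit hyperplane.
\end{lem}
\begin{proof}
Limit hyperplanes miss $\Omega$, so they are defined by forms in $P^*$.
Therefore, if $K\cap\P(V_1)$ is nonempty, it contains an extreme point
$[v]$ of $K$. This point lies in $\Lambda$. Its face in $\dee\Omega$ is
contained in $K$, so that face is a single point and $E(v)=\R v$.

The map $T$ given by Proposition~\ref{prop:ray} therefore has rank one,
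so $V_1\subset\ker T$. The vector $v'=\lim\gamma_nv/t_n$ lies in $V_1$,
since $V_1$ is invariant. But $Tv'=v\ne0$, a contradiction.
\end{proof}

In particular $\Hyp\ne\emptyset$. Let $U$ be the component containing
$\Omega$. It is invariant, and we define $\tilde U$ and $\tilde\Hyp$
using a vector $o\in\interior P$.

\begin{lem}\label{lem:same}
We have $\Lambda_U=\Lambda$.
\end{lem}
\begin{proof}
We first show that no point of $U$ is killed. Let
$T=\lim\gamma_n/\|\gamma_n\|\in\dee\Gamma$. Since $[To]\in K$,
Lemma~\ref{lem:detect} gives $\alpha\in\tilde\Hyp$ with
$\alpha\circ T\ne0$. Each form $\alpha\circ\gamma_n$ is a positive
multiple of an element of the compact set $\tilde\Hyp$, so the same is
true of $\alpha\circ T$. Thus $\alpha(Tz)>0$ for all $z\in\tilde U$.

Now fix $T\in\dee\Gamma$, and consider the set of $[z]\in U$ with
$[Tz]\in\Lambda$. It is closed in $U$ and contains $\Omega$. We claim
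that it is open. Let $[z]$ belong to it, and let $v$ be whichever of
$\pm Tz$ lies in $P$. Each $\gamma T$ is a multiple of an element of
$\dee\Gamma$, so \eqref{eq:notkilled} gives $c>0$ with
\[
  |\gamma Tw|\le\|\gamma T\|\,|w|\le c^{-1}|w|\,|\gamma v|
  \qquad\text{for all }\gamma\in\Gamma,\ w\in V.
\]
By \eqref{eq:intrinsic}, $\im T\subset E(v)$. The face at $[v]$ is a
neighborhood of $[v]$ in $\P(E(v))$ and lies in $\Lambda$. So
$[Tz']\in\Lambda$ for all $z'$ near $z$, which proves the claim.

Since $U$ is connected, $[Tz]\in\Lambda$ for all $[z]\in U$. As no point
of $U$ is killed, every limit of an orbit in $U$ has this form. The set
$\Lambda$ is closed, so $\Lambda_U\subset\Lambda$. The reverse inclusion
holds because $\Omega\subset U$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:detect} and \ref{lem:same} give \ref{it:nondeg} and the
last assertion of the theorem. If two points of $\Lambda$ lie on a
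common limit hyperplane, the segment between them lies in $\dee\Omega$.
So \ref{it:common} follows from Theorem~\ref{thm:fixed}.
\end{proof}

\section{Naive convex cocompactness}\label{sec:naive}

\begin{proof}[Proof of Theorem~\ref{thm:naive}]
(1) Suppose $\Gamma$ acts cocompactly on a nonempty closed convex set
$C\subset\Omega$, and fix $o\in P$ with $[o]\in C$. Let
$T,T_1,T_2\in\dee\Gamma$ satisfy $TT_1=TT_2=0$, and set $v=T_1o+T_2o$.
The point $[v]$ lies in $\overline C$ and is killed, so it lies in
$\dee_iC$. By Proposition~\ref{prop:ray}, $v$ is null.
Lemma~\ref{lem:interior} and \eqref{eq:sum} give
\[
  c\|\gamma T_j\|\le|\gamma T_jo|\le A|\gamma v|\qquad(j=1,2),
\]
so $\Gamma$ is pairwise contracting.

Conversely, suppose $\Gamma$ is pairwise contracting and preserves a
properly convex domain $\Omega_0$. Fix $o$ in the open cone over
$\Omega_0$, and let
\[
  Y=\overline{\Gamma[o]}=\Gamma[o]\cup\{[To]:T\in\dee\Gamma\}.
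\]
Let $K$ be the convex hull of $Y$ in $\overline{\Omega_0}$. Since $[o]$
is not killed, Lemma~\ref{lem:thicken} gives an invariant domain
$\Omega$ such that $K\subset\overline\Omega$ and $K\cap\dee\Omega$ is
the set of killed points of $K$.

Let $[v]\in S(Y)\cap\dee\Omega$, and choose $T\in\dee\Gamma$ with
$Tv=0$. Write $v$ as a sum of two vectors in $\tilde K$ representing
points of $Y$. By \eqref{eq:sum}, $T$ kills both of them, so neither
represents a point of $\Gamma[o]$. Thus $v=s_1T_1o+s_2T_2o$ with
$s_j>0$, $T_j\in\dee\Gamma$ and $TT_jo=0$. Lemma~\ref{lem:interior},
applied in $\Omega_0$, gives $TT_j=0$. Pairwise contraction now shows
that $v$ is null. By Propositions~\ref{prop:dirichlet} and
\ref{prop:segments}, $\Gamma$ acts cocompactly on $K\cap\Omega$.

(2) The map $B\mapsto\Sym^2B$ is multiplicative on $\End(V)$, sends
matrices of determinant $\pm1$ to such matrices, and satisfies
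$\|\Sym^2B\|=\|B\|^2$. So the image $\Gamma'$ of $\Gamma$ is discrete,
and $\dee\Gamma'=\pm\Sym^2(\dee\Gamma)$. Hence $\Gamma'$ is pairwise
contracting if and only if $\Gamma$ is. Since $\Gamma'$ preserves the
cone of positive definite symmetric matrices, (1) applies to it.

(3) A finitely generated group is $P_1$-Anosov exactly when the
logarithm of the ratio $\sigma_1/\sigma_2$ of the first two singular
values grows at least linearly in word length \cite{KLP17,BPS19}. This
ratio is the same for $\gamma$ and $\Sym^2\gamma$. So we may pass from
$\Gamma$ to $\Gamma'$, as in \cite{Zim21}.

If $\Gamma'$ is $P_1$-Anosov, then $\sigma_1/\sigma_2\to\infty$, so all
limits have rank one. Also $\Gamma'$ is convex cocompact by
\cite[Theorem 1.4]{DGK}, so $\Gamma$ is pairwise contracting by (2).

Conversely, suppose $\Gamma$ is pairwise contracting and all limits have
rank one. By (2), $\Gamma'$ acts cocompactly on a nonempty closed convex
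subset $C$ of a domain $\Omega$. Each $T\in\dee\Gamma'$ maps $\Omega$ to
a single point, which lies in $\overline C$. So the action on $\Omega$
is convex cocompact by Lemmas~\ref{lem:interior} and \ref{lem:dgk}. By
Proposition~\ref{prop:ray}(1), every face meeting $\dee_iC$ is a point,
so the full orbital limit set contains no nontrivial segment. Then
$\Gamma'$ is $P_1$-Anosov by \cite[Theorem 1.15]{DGK}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\Gamma_0$ be a uniform lattice in $\SO_0(2,1)$. It acts on $W=\R^3$
preserving the closed future cone $L$. Every element of $\dee\Gamma_0$
has rank one, with image an isotropic line and kernel a plane tangent to
$L$. All such lines and planes occur. For nonzero $x\in\dee L$, let
$\phi_x\ge0$ be a form on $L$ defining the tangent plane at $x$.

Let $\Gamma=\Gamma_0\times\Gamma_0$ act on $V=W\otimes W$. This group is
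discrete, and it is strongly irreducible by the Borel density theorem.
It preserves the sharp closed convex cone $P$ generated by the vectors
$a\otimes b$ with $a,b\in L$. Let $\Omega$ be the corresponding domain.
Up to scale, the elements of $\dee\Gamma$ are the maps $B\otimes B'$,
where $B,B'\in\Gamma_0\cup\dee\Gamma_0$ are not both in $\Gamma_0$.

\smallskip\noindent\emph{The limit set.}
The map $\phi_x\otimes\mathrm{id}$ sends $P$ onto $L$, and so sends
$\interior P$ onto $\interior L$. Lemma~\ref{lem:interior} then gives
\[
  \limset=\bigcup_{x\in\dee L-\{0\}}\P(x\otimes L)\cup\P(L\otimes x).
\]
This set is closed, and its convex hull is $\overline\Omega$. If $\psi$
is a form positive on $L-\{0\}$, then $\phi_x\otimes\psi\in P^*$ and
$P\cap\ker(\phi_x\otimes\psi)=x\otimes L$. So $\limset$ is a union of
faces. Their spans are the subspaces $x\otimes W$, $W\otimes x$ and
$\R(x\otimes y)$, for nonzero $x,y\in\dee L$.

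The limit hyperplanes are the kernels of the forms
$\phi_x\otimes\phi_y$. If all these forms are positive at $z$, then
$(\phi_x\otimes\mathrm{id})z$ and $(\mathrm{id}\otimes\phi_x)z$ lie in
$\interior L$. Hence $\Lambda_U=\limset$.

\smallskip\noindent\emph{Expansion.}
Apply Proposition~\ref{prop:ray} to $\Gamma_0$ and $x\in\dee L$. It
gives $g_n\in\Gamma_0$ and $s_n\to0$ with
\[
  |g_nx|=O(s_n),\qquad\|g_n^{-1}\|=O(1/s_n),\qquad
  \|g_n|_{x^\perp}\|=o(1/s_n),
\]
where $x^\perp\subset W^*$ is the annihilator. Let $h_n,s_n'$ be the
same data for $y\in\dee L$.

For $E=x\otimes W$ we have $E^\perp=x^\perp\otimes W^*$. The elements
$g_n\otimes1$ have norm $O(s_n)$ on $E$ and $o(1/s_n)$ on $E^\perp$. The
case $E=W\otimes x$ is symmetric. For $E=\R(x\otimes y)$ we have
$E^\perp=x^\perp\otimes W^*+W^*\otimes y^\perp$. The elements
$g_n\otimes h_n$ have norm $O(s_ns_n')$ on $E$ and $o(1/(s_ns_n'))$ on
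$E^\perp$. So \eqref{eq:kappa} holds on $\limset$, and every vector over
$\limset$ is null. This proves (1) and (2).

\smallskip\noindent\emph{Failure for pairs.}
Fix a unit vector $x\in\dee L$, and choose $B,B'\in\dee\Gamma_0$ with
$\im B=\R x$ and $B'x=0$. Let
\[
  T_1=B\otimes1,\qquad T_2=1\otimes B,\qquad T=B'\otimes B'.
\]
These lie in $\dee\Gamma$, and $TT_1=TT_2=0$. Every $g\in\SO_0(2,1)$
satisfies $\|g\|=\|g^{-1}\|$, and so $\|g\||gx|\ge1$. Therefore, for all
$\gamma=g\otimes h$,
\[
  \|\gamma T_1\|\,\|\gamma T_2\|=|gx|\,\|h\|\cdot\|g\|\,|hx|\ge1.
\]
Thus $\Gamma$ is not pairwise contracting, and (3) follows from
Theorem~\ref{thm:naive}.
\end{proof}

\begin{example}\label{ex:cyclic}
Let $\Gamma$ be generated by $\gamma=\mathrm{diag}(2,2,1/4)$, and let
$\Omega$ be the standard triangle. Then $\limset$ consists of the vertex
$[e_3]$ and the opposite open edge. The element $\gamma$ expands volume
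at $[e_3]$, and $\gamma^{-1}$ expands volume at every point of the line
$H=\P(\R e_1\oplus\R e_2)$. So condition (\ref{it:pairs}) of
Theorem~\ref{thm:fixed} holds for pairs in $\limset$. But $\limset$ is
not closed, so the action is not convex cocompact. Thus the closure in
Theorem~\ref{thm:fixed} is needed.

The only limit hyperplane of $\Gamma$ is $H$. Its complement $U$ is
connected, and $\Lambda_U=H\cup\{[e_3]\}$. So condition \ref{it:common}
of Theorem~\ref{thm:main} holds, while \ref{it:nondeg} fails. By that
theorem, $\Gamma$ is not convex cocompact in $\P(\R^3)$. Thus
\ref{it:nondeg} cannot be omitted.
\end{example}

\end{document}
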